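# A short proof that amenable groups have Bernoulli actions of type III$_\lambda$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosloff and Soo proved that, for each $\lambda\in(0,1)$, every countably infinite amenable group has a nonsingular Bernoulli action of stable type $\mathrm{III}_\lambda$. For $\mathbb Z$ they also gave half-stationary examples and examples on a countable alphabet. We give one short proof of all three statements. It has no conservativity step and no auxiliary group action, and it quotes no theorem of ergodic theory. Beyond basic measure theory, it uses only Følner sets and Bessel's inequality.

## 1. Introduction

Let a countable group $G$ act on a $\sigma$-finite measure space $(\Omega,m)$, and write $(m\circ g)(B)=m(gB)$. The action is *nonsingular* if $m\circ g\sim m$ for all $g$. It is *ergodic* if every invariant measurable set is null or conull. A real number $r$ is an *essential value* if, whenever $m(B)>0$ and $\varepsilon>0$, some $g\in G$ satisfies
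$$
m\Big(B\cap g^{-1}B\cap\Big\{\Big|\log\frac{d(m\circ g)}{dm}-r\Big|<\varepsilon\Big\}\Big)>0 .
$$
For $0<\lambda<1$, the action has *type* $\mathrm{III}_\lambda$ if it is ergodic and its set of essential values is $\mathbb Z\log\lambda$. It has *stable type* $\mathrm{III}_\lambda$ if its product with every ergodic probability preserving $G$-action is ergodic and of type $\mathrm{III}_\lambda$. A *Bernoulli action* is the action $(gx)_h=x_{g^{-1}h}$ on a space $A^G$ with a product measure.

**Theorem.** *Let $G$ be a countably infinite amenable group and let $0<\lambda<1$. Let $(A,\rho)$ be a probability space that has a subset of measure $p$ for every $p\in(0,1)$. Then there are probability densities $(f_h)_{h\in G}$ on $(A,\rho)$ such that the Bernoulli action on $\big(A^G,\bigotimes_{h}f_h\rho\big)$ is nonsingular, ergodic and of stable type $\mathrm{III}_\lambda$. If $G=\mathbb Z$, one can take $f_h\equiv1$ for all $h\le0$.*

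Taking Lebesgue measure on $A=[0,1]$ gives Theorems 1 and 3 of Kosloff and Soo [KS]. Taking $A=\{1,2,\dots\}$ and $\rho(k)=2^{-k}$ gives their Theorem 2; here binary expansions supply subsets of every measure. (In those statements, "countable" is to be read as "countably infinite".)

### Previous proofs

Hamachi [H] constructed the first type III Bernoulli shift, and Kosloff [K] the first one shown to be of type $\mathrm{III}_1$. Vaes and Wahl [VW] obtained type $\mathrm{III}_1$ for all infinite amenable groups. For $0<\lambda<1$, I know of three approaches.

- **Kosloff and Soo [KS]** obtain nonsingularity from Kakutani's theorem, and conservativity from a moment estimate and Hopf's criterion. They then find the type of the action of the finite permutations, using the Aldous–Pitman theorem [AP], a stopping-time construction and an approximation lemma for essential values. They transfer the answer to $G$ by the $K$-property or by a Hopf argument on the Maharam extension.
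- **Berendschot and Vaes [BV1, §5]** deduce examples from general criteria for the type of a Bernoulli action. These criteria rest on conservativity, the permutation action and tail boundaries of random walks.
- **Danilenko and Kosloff [DK]** give the shortest earlier argument I know. They use the theory of nonsingular Poisson suspensions, and prove conservativity by a moment estimate. Maharam's conservativity theorem and the Schmidt–Walters theorem [SW] then reduce the problem to computing the type of an action of $\bigoplus_{\mathbb N}G$. Poisson suspensions are used for further results in [D] and [BV2].

The papers [BV1, BV2, D, DK] also treat other Krieger types, which are not considered here.

### What is new

The contribution of this paper is the proof. We construct a product measure $\mu$ together with equivalent product measures $\mu_n$ that are invariant, up to a very small total variation error, under large finite subsets of $G$. This is estimate (4) below, and it has two consequences.

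1. It gives nonsingularity, and shows that the Radon–Nikodym derivatives are powers of $\lambda$.
2. It forces an invariant function on the Maharam extension to have nearly the same size of correlation with many independent events. By Bessel's inequality, that correlation is small.

A second use of Bessel's inequality then shows that the invariant function is constant. Ergodicity, type and stability come out together. None of the tools listed above is used or reproved.

Several ingredients have precedents. Perturbing an i.i.d. measure along Følner sets comes from [VW, KS]. Our densities are a variant of those in [KS], and are the binomial analogue of the Poisson intensities in [DK]; see also [BV1, Proposition 5.1]. Undoing the first $n$ perturbations, with the matching change of Maharam coordinate, appears in the proof of [DK, Proposition 1.3]. The inductive choice of scales is in the spirit of [H, K]. The binomial smoothing in Step 3 is the simplest case of the link between Krieger types and tails of random walks [CW, BV1].

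## 2. Preliminaries

A *cylinder* in $A^G$ is a measurable set that depends on finitely many coordinates. We write $\|\cdot\|$ for the total variation norm, so that $\|fm\|=\int|f|\,dm$. Products of probability measures satisfy
$$
\Big\|\bigotimes_h\alpha_h-\bigotimes_h\beta_h\Big\|\le\sum_h\|\alpha_h-\beta_h\|. \tag{1}
$$
For finite products, change one factor at a time. The countable case follows by approximating measurable sets by cylinders.

**Lemma.**

(a) *If $B_1,\dots,B_k$ are independent events and $\Psi$ is a random variable with values in $[0,1]$, then*
$$
\sum_i\operatorname{Cov}(\Psi,1_{B_i})^2\le\max_i\operatorname{Var}(1_{B_i})\le1 .
$$

(b) *If $N$ is binomial with parameters $m\ge1$ and $q\in(0,1)$, and $v:\mathbb Z\to[0,1]$, then*
$$
|\mathbb E\,v(N+1)-\mathbb E\,v(N)|\le\big(mq(1-q)\big)^{-1/2}.
$$

*Proof.* Part (a) is Bessel's inequality for the orthogonal functions $1_{B_i}-\mathbb P(B_i)$.

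For (b), put $\Delta=\mathbb E\,v(N+1)-\mathbb E\,v(N)$. Apply (a) to $m+1$ independent events of probability $q$, with $\Psi=v(\sum_i1_{B_i})$. Each covariance equals $q(1-q)\Delta$, so $(m+1)q^2(1-q)^2\Delta^2\le q(1-q)$. ∎

## 3. The construction

Put $\varepsilon_n=(\lambda/2)^{n^2}$ and $K_0=\emptyset$. For $n=1,2,\dots$, choose finite sets $F_n,R_n,K_n\subset G$, in that order, as follows.

- **(C1)** $F_n$ is disjoint from $K_{n-1}$, $\;|F_n|\ge2n^2$, and $n\,|gF_n\triangle F_n|\le\varepsilon_n|F_n|$ for all $g\in K_{n-1}$.
- **(C2)** $|R_n|\ge\varepsilon_n^{-2}$, and the sets $g(K_{n-1}\cup F_n)$, $g\in R_n$, are pairwise disjoint.
- **(C3)** $K_n\supset K_{n-1}\cup F_n\cup R_n$, and $\bigcup_nK_n=G$.

These choices are possible because a finite subset of an infinite group has infinitely many pairwise disjoint left translates, and likewise right translates. For (C1), take a nonempty Følner set satisfying the last inequality, and let $F_n$ be a union of $2n^2$ disjoint right translates of it that miss $K_{n-1}$. If $G=\mathbb Z$, place these translates in the positive integers. For (C3), include in $K_n$ the $n$-th element of an enumeration of $G$. Note that the sets $F_n$ are pairwise disjoint.

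Let $p_n=n/|F_n|\le1/(2n)$, and choose $E_n\subset A$ with $\rho(E_n)=p_n$. Multiply $\rho$ by $\lambda$ on $E_n$ and renormalize:
$$
\rho_n=z_n^{-1}\lambda^{1_{E_n}}\rho,\qquad z_n=1-p_n+\lambda p_n\in[\lambda,1].
$$
With $q_n=\rho_n(E_n)=\lambda p_n/z_n$, we have
$$
\lambda p_n\le q_n\le p_n,\qquad\|\rho_n-\rho\|=2(p_n-q_n)\le2p_n. \tag{2}
$$

**The measure in the Theorem** is the product measure $\mu$ on $X=A^G$ whose marginal at $h$ is $\rho_n$ if $h\in F_n$, and is $\rho$ if $h$ lies in no $F_n$.

Let $\mu_n$ be obtained from $\mu$ by resetting the marginals on $F_1\cup\dots\cup F_n$ to $\rho$. Define
$$
N_n(x)=\#\{h\in F_n:x_h\in E_n\},\qquad S_n=N_1+\dots+N_n,\qquad Z_n=\prod_{k\le n}z_k^{|F_k|}.
$$
Convexity gives $z_k\ge\lambda^{p_k}$, so $Z_n\ge\lambda^{1+\dots+n}\ge\lambda^{n^2}$. Thus
$$
\mu=Z_n^{-1}\lambda^{S_n}\mu_n,\qquad\varepsilon_n/Z_n\le2^{-n}. \tag{3}
$$

The marginal of $\mu_n$ at $h$ is $\rho+\sum_{k>n}1_{F_k}(h)(\rho_k-\rho)$. The marginal of $\mu_n\circ g$ at $h$ is the same expression with $gh$ in place of $h$. By (1), (2) and (C1),
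$$
\|\mu_n\circ g-\mu_n\|\le\sum_{k>n}2p_k\,|gF_k\triangle F_k|\le2\sum_{k>n}\varepsilon_k\le2\varepsilon_n\qquad(g\in K_n). \tag{4}
$$

## 4. Proof of the Theorem

### Step 1. The Radon–Nikodym cocycle

Fix $g\in G$. For large $n$ we have $g\in K_n$, so (3) and (4) give
$$
\big\|\mu\circ g-\lambda^{S_n\circ g-S_n}\mu\big\|
=\big\|Z_n^{-1}\lambda^{S_n\circ g}\,(\mu_n\circ g-\mu_n)\big\|
\le2\varepsilon_n/Z_n\longrightarrow0 .
$$
Hence $\mu\circ g\ll\mu$. Its density is an $L^1$-limit of $\lambda^{\mathbb Z}$-valued functions, so it takes values in the closed set $\{0\}\cup\lambda^{\mathbb Z}$. The same argument applies to $g^{-1}$, so $\mu\circ g\sim\mu$. The action is therefore nonsingular, and
$$
\frac{d(\mu\circ g)}{d\mu}(x)=\lambda^{c(g,x)}\qquad\text{with }c(g,x)\in\mathbb Z. \tag{5}
$$
By the chain rule, $c(gh,x)=c(g,hx)+c(h,x)$ almost everywhere. After setting $c=0$ on an invariant null set, this identity holds everywhere.

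By (3) and (5), the density of $\mu_n\circ g$ with respect to $\mu_n$ is $\lambda^{c(g,x)-S_n(gx)+S_n(x)}$. This equals $1$ on the set
$$
Q_{n,g}=\{x:\ S_n(gx)=S_n(x)+c(g,x)\},
$$
and differs from $1$ by at least $1-\lambda$ elsewhere. So the probability measures $\mu_n\circ g$ and $\mu_n$ **coincide on $Q_{n,g}$**, and (4) gives
$$
(\mu_n\circ g)(X\setminus Q_{n,g})=\mu_n(X\setminus Q_{n,g})\le\delta_n:=\frac{2\varepsilon_n}{1-\lambda}\qquad(g\in K_n). \tag{6}
$$

### Step 2. The main estimate

Let $G$ act ergodically on a probability space $(Y,\eta)$, preserving $\eta$. Give $X\times Y\times\mathbb Z$ the product of $\mu$, $\eta$ and counting measure. The *discrete Maharam extension* is the nonsingular action
$$
g(x,y,t)=(gx,\;gy,\;t+c(g,x)). \tag{7}
$$
Let $\Phi$ be the indicator of an invariant set for this action. We will show that $\Phi$ is constant almost everywhere. For $s\in\mathbb Z$, put
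$$
v_n(y,s)=\int_X\Phi\big(x,y,s+S_n(x)\big)\,d\mu_n(x)\in[0,1].
$$

**Claim.** *For every cylinder $C\subset X$ and every $t\in\mathbb Z$,*
$$
\int_Cv_n\big(y,t-S_n(x)\big)\,d\mu(x)\ \longrightarrow\ \int_C\Phi(x,y,t)\,d\mu(x)\qquad\text{in }L^1(\eta). \tag{8}
$$

*Proof.* Take $n$ so large that $C$ depends only on coordinates in $K_{n-1}$. Fix an integer $j\ge0$, and set
$$
B=C\cap\{S_n=j\},\qquad\Psi(x,y)=\Phi\big(x,y,t-j+S_n(x)\big).
$$
For $g\in G$, consider the covariance
$$
u_g(y)=\int_{gB}\Psi(x,y)\,d\mu_n(x)-\mu_n(gB)\int_X\Psi(x,y)\,d\mu_n(x).
$$

Let $g\in R_n$. By a change of variables,
$$
u_g(gy)=\int_B\Psi(gx,gy)\,d(\mu_n\circ g)(x)-(\mu_n\circ g)(B)\int_X\Psi(gx,gy)\,d(\mu_n\circ g)(x).
$$
Compare the three integrals here, counting $(\mu_n\circ g)(B)$ as one, with those in $u_e(y)$. Their contributions from $Q_{n,g}$ agree: the two measures coincide there, and the invariance of $\Phi$ gives $\Psi(gx,gy)=\Psi(x,y)$ for $x\in Q_{n,g}$. By (6), all contributions from the complement lie in $[0,\delta_n]$. Since each integral lies in $[0,1]$, we obtain
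$$
|u_g(gy)-u_e(y)|\le3\delta_n .
$$

The event $gB$ depends only on coordinates in $g(K_{n-1}\cup F_n)$. By (C2), the events $gB$, $g\in R_n$, are therefore independent under the product measure $\mu_n$. Part (a) of the Lemma gives $\sum_{g\in R_n}u_g(y)^2\le1$ for every $y$. Using the invariance of $\eta$ and then Cauchy–Schwarz,
$$
\int_Y|u_e|\,d\eta\le3\delta_n+\int_Y\frac1{|R_n|}\sum_{g\in R_n}|u_g|\,d\eta\le3\delta_n+|R_n|^{-1/2}\le4\delta_n .
$$

On $B$ we have $S_n=j$, so that $\Psi(x,y)=\Phi(x,y,t)$ and $d\mu=\lambda^jZ_n^{-1}d\mu_n$ there. Also $\int_X\Psi(x,y)\,d\mu_n(x)=v_n(y,t-j)$. Hence
$$
\int_B\Big(\Phi(x,y,t)-v_n\big(y,t-S_n(x)\big)\Big)\,d\mu(x)=\lambda^jZ_n^{-1}u_e(y).
$$
As $j$ varies, the sets $B$ partition $C$. By (3), the $L^1(\eta)$-distance between the two sides of (8) is thus at most
$$
\sum_{j\ge0}\frac{4\delta_n\lambda^j}{Z_n}\le\frac{8\cdot2^{-n}}{(1-\lambda)^2}.
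$$
This proves the Claim. ∎

### Step 3. The function $\Phi$ is constant

We use the following fact twice. A bounded measurable function on $X\times Y$ vanishes almost everywhere if its integral in $x$ over each cylinder vanishes for almost every $y$. This holds because the sets $C\times Y'$, with $C$ a cylinder and $Y'\subset Y$ measurable, form a generating $\pi$-system.

*$\Phi$ does not depend on $t$.* Fix a cylinder $C$. For large $n$, the set $F_n$ misses the coordinates on which $C$ depends. Then, under $\mu$, the variable $N_n$ is independent of the pair $(1_C,S_{n-1})$. It is binomial, and by (2) its variance is $|F_n|q_n(1-q_n)\ge\lambda n/2$.

Condition on $(1_C,S_{n-1})$ and apply part (b) of the Lemma to $k\mapsto v_n(y,t+1-S_{n-1}-k)$. For all $y$ and $t$ we get
$$
\Big|\int_Cv_n(y,t+1-S_n)\,d\mu-\int_Cv_n(y,t-S_n)\,d\mu\Big|\le\sqrt{\frac2{\lambda n}} .
$$
By (8), the functions $\Phi(\cdot,y,t+1)$ and $\Phi(\cdot,y,t)$ have the same integral over $C$ for almost every $y$. Hence $\Phi(x,y,t+1)=\Phi(x,y,t)$ almost everywhere.

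*$\Phi$ does not depend on $x$.* Since $\mu_n\sim\mu$, it now follows that $v_n(y,s)=v_n(y,0)$ for all $s$ and almost every $y$. So (8) reads
$$
\mu(C)\,v_n(y,0)\longrightarrow\int_C\Phi(x,y,0)\,d\mu(x)\qquad\text{in }L^1(\eta).
$$
The case $C=X$ shows that $v_n(y,0)$ converges in $L^1(\eta)$ to $\varphi(y):=\int_X\Phi(x,y,0)\,d\mu(x)$. Thus $\int_C\Phi(x,y,0)\,d\mu(x)=\mu(C)\varphi(y)$ for every cylinder $C$ and almost every $y$. Hence $\Phi(x,y,t)=\varphi(y)$ almost everywhere.

*$\Phi$ does not depend on $y$.* Since $\Phi$ is invariant and the action (7) is nonsingular, $\varphi\circ g=\varphi$ almost everywhere for each $g$. The action on $Y$ is ergodic, so $\varphi$ is constant almost everywhere.

We have shown that the action (7) is ergodic.

### Step 4. The type

If $B\subset X\times Y$ is invariant, then $B\times\mathbb Z$ is invariant under (7). So the action on $X\times Y$ is ergodic. Its Radon–Nikodym derivatives are $\lambda^{c(g,x)}$, so its essential values lie in $\mathbb Z\log\lambda$.

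Conversely, let $B\subset X\times Y$ have positive measure and let $t\in\mathbb Z$. The invariant set $\bigcup_gg(B\times\{0\})$ is conull. So some $g(B\times\{0\})$ meets $B\times\{t\}$ in positive measure. Applying $g^{-1}$ gives
$$
(\mu\otimes\eta)\big(B\cap g^{-1}B\cap\{c(g,x)=t\}\big)>0 .
$$
Hence $t\log\lambda$ is an essential value.

The action on $X\times Y$ is therefore ergodic and of type $\mathrm{III}_\lambda$. This holds for every ergodic probability preserving action on $Y$, including the action on one point. The Theorem is proved. ∎

## 5. Two complements

**Explicit densities for $\mathbb Z$.** Fix an integer $b\ge2/\lambda$ and put $m_n=b^{n^4}$. Conditions (C1)–(C3) hold for the sets of integers
$$
F_n=(m_n,2m_n],\qquad R_n=\{5m_ni:1\le i\le b^{2n^2}\},\qquad K_n=[-k_n,k_n],
$$
where $k_n=5m_nb^{2n^2}$. Indeed, $b\ge3$ and $\varepsilon_n\ge b^{-n^2}$. The inequality $10(n+1)\le b^{4n^3+3n^2+2n}$ then gives $2(n+1)k_n\le\varepsilon_{n+1}m_{n+1}$. This yields (C1), and also $K_{n-1}\cup F_n\subset[-2m_n,2m_n]$, from which (C2) and (C3) follow.

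So the shift on $[0,1]^{\mathbb Z}$ has stable type $\mathrm{III}_\lambda$ for the densities
$$
f_h=\frac{1-(1-\lambda)1_{(0,\,n/m_n]}}{1-(1-\lambda)\,n/m_n}\quad\text{if }m_n<h\le2m_n\text{ for some }n\ge1,\qquad f_h\equiv1\quad\text{otherwise}.
$$

**I.i.d. factors.** Corollary 6 of [KS] says that their type $\mathrm{III}_\lambda$ shift has all i.i.d. systems as factors. The same holds for our examples on $[0,1]^G$, for every $G$ as in the Theorem, if we take $E_n=(0,p_n]$.

Since $p_n\to0$, the points $p_n$ cut $(0,1]$ into countably many intervals, and every $f_h$ is constant on each of them. Let $\pi$ map each of these intervals affinely onto $(0,1]$. Then $\pi$ sends each measure $f_h(u)\,du$ to Lebesgue measure. Applying $\pi$ in every coordinate gives an equivariant map that sends $\mu$ to $\mathrm{Leb}^G$. Every probability measure on a standard Borel space is an image of Lebesgue measure, so every i.i.d. system with such a base is a measure-preserving factor.
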